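\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{defini}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Lt}{\mathsf{L}^2}
\newcommand{\Hs}{\mathsf{H}}
\newcommand{\Cc}{\mathsf{C}_c^\infty}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Xo}{\mathring{\mathsf{X}}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Do}{\mathring{\mathsf{D}}}
\newcommand{\De}{\mathsf{\Delta}}
\newcommand{\Bc}{\check{B}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Lh}{\hat{\Lambda}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ie}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\skp}[2]{\langle#1,#2\rangle}
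\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}

\title{\sc On a Weighted Estimate for Generalized Time-Harmonic
Maxwell Problems and the Decay of Eigen-Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Pauly's theorems on the polynomial and
exponential decay of eigen-forms of generalized time-harmonic Maxwell systems in an
exterior domain $\Omega\subset\R^N$, $N\geq1$. Both follow from one weighted
$\Lt$-estimate for the constant coefficient system, used with two choices of the
weight. The coefficients are not differentiated, so exponential decay holds even
for bounded measurable media which differ from the identity by $o(1/r)$.
As an application we recover the Fredholm alternative for the radiation problem.\\
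\\
{\bf AMS MSC-Classifications } 35Q60, 35B40, 78A25
\end{abstract}

\tableofcontents

\section{Introduction}

The limiting absorption principle of Eidus \cite{eidusla} reaches a real frequency
of an exterior problem through non-real ones. It requires control of the
eigen-values embedded in the continuous spectrum, and this control comes from the
decay of eigen-solutions. For Maxwell's equations on differential forms, with
coefficients approaching the identity like $r^{-\tau}$, $\tau>1$, Pauly
\cite{pauly} established the following:
\begin{description}
\item[\quad result 1:] polynomial decay, for $\mathsf{L}^\infty$-coefficients
\cite[Theorem 4.2]{pauly}
\item[\quad result 2:] exponential decay, for $\mathsf{C}^2$-coefficients
\cite[Theorem 5.1]{pauly}
\item[\quad result 3:] as an application, a Fredholm alternative
\cite[Theorem 6.9]{pauly}
\end{description}
His proof of results 1 and 3 extends that of Picard, Weck and Witsch \cite{pww};
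the same route is taken in \cite{paulylow,op}. It combines weighted
Hodge-Helmholtz decompositions \cite{wwsph} with estimates for Helmholtz' equation
quoted from \cite{wwela}, and raises the weight by iteration. Result 2 has a
separate and much longer proof, modeled on Eidus \cite{eidussm}, which
differentiates the coefficients twice, derives a recursion for the moments of the
solution and sums the exponential series. For a first order approach to the
absence of eigen-values see \=Okaji \cite{okaji}.

Here we obtain results 1 and 2 from a single estimate, which we prove from
scratch, and then derive result 3. Nothing from the papers just named is assumed.

Let $\Omega\subset\R^N$, $N\geq1$, be an exterior domain and
$\omega\in\R\setminus\{0\}$. The equations for a $q$-form $E$ and a $(q+1)$-form
$H$ are
$$\delta H+\ie\omega\eps E=-\ie\eps F,\qquad
\dd E+\ie\omega\mu H=-\ie\mu G\qquad\text{in }\Omega,$$
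where $\dd$ is the exterior derivative and $-\delta$ its formal adjoint. With
$$u:=(E,H),\quad f:=(F,G),\quad
M:=\begin{bmatrix}0&\delta\\ \dd&0\end{bmatrix},\quad
\Lambda:=\begin{bmatrix}\eps&0\\0&\mu\end{bmatrix},\quad
M_\Lambda:=\ie\Lambda^{-1}M$$
they become
\begin{equation}\label{max}
(M_\Lambda-\omega)u=f,\qquad\text{i.e.}\qquad Mu=-\ie\Lambda(\omega u+f).
\end{equation}
Boundary and radiation conditions are not needed before Section \ref{secsol}.

Our estimate states that
\begin{equation}\label{key}
\|Wu\|\leq c\,\|rW(M+\ie\omega)u\|
\end{equation}
for $u$ supported far from the origin, uniformly over a class of weights $W$ which
contains approximations of powers and of exponentials. Only $\Lt$-norms occur, so a
perturbation $\Lambda-1=o(1/r)$ is absorbed by the left hand side, however rough
it is. Both decay theorems follow by inserting a weight. Smoothness of $\Lambda$ is
used only for the assertion in result 2 about second derivatives of $u$. We are not
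aware of an earlier proof of exponential decay for
$\mathsf{L}^\infty$-coefficients. The appendix shows that $o(1/r)$ cannot be
replaced by $O(1/r)$.

To prove \eqref{key} we convolve $u$ with a compactly supported kernel, which leads
to Helmholtz' equation with a right hand side controlled in $\Lt$, and integrate
by parts in $r$. The ingredients are classical. The idea of splitting off a
solution of Helmholtz' equation is that of \cite{pww,pauly}; we carry it out with
the usual cut-off parametrix of the Laplacian. The radial identity is of the type
introduced by Rellich \cite{rellich} and Kato \cite{kato}; for related scalar
Carleman estimates see \cite[Section 14.7]{hoermander} and \cite{kt}. The
approximating weights go back to Froese and Herbst \cite{fh}. Weighted inequalities
similar to \eqref{key} were used for the Dirac operator, which unlike $M$ is
elliptic, by Berthier and Georgescu \cite{bg}.

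\section{Definitions and preliminaries}

We write $r:=|x|$, $\rho:=(1+r^2)^{1/2}$, $B_\theta:=\{r<\theta\}$,
$\Bc_\theta:=\{r>\theta\}$, $\Omega_\theta:=\Omega\cap B_\theta$, and choose
$r_0>0$ with $\R^N\setminus\Omega\subset B_{r_0}$. Forms are identified with the
vectors of their Cartesian components. The norm and the scalar product of $\Lt$,
over $\Omega$ or $\R^N$, are $\|\cdot\|$ and $\skp{\cdot}{\cdot}$. Scalar products
are linear in the first argument. The space $\Lt_s$ has the norm
$\|u\|_s:=\|\rho^su\|$. On $\Omega$ we use the spaces of $q$-forms
$$\D^q_s:=\{E\in\Lt_s:\dd E\in\Lt_s\},\qquad
\De^q_s:=\{E\in\Lt_s:\delta E\in\Lt_s\}$$
with their graph norms, the closure $\Do^q_s$ of $\Cc(\Omega)$ in $\D^q_s$, and
$$\X_s:=\D^q_s\times\De^{q+1}_s=\{u\in\Lt_s:Mu\in\Lt_s\},\qquad
\Xo_s:=\Do^q_s\times\De^{q+1}_s.$$
An index $>s$ stands for the union over all weights $t>s$, and an index $<s$ for
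the intersection over all $t<s$.

\begin{defini}
$\Lambda$ is {\sf admissible} if $\eps,\mu$ are bounded, measurable, Hermitian and
uniformly positive definite matrix functions on $\Omega$ such that, with constants
$\eps_0,\mu_0>0$, the differences $\eps-\eps_0$ and $\mu-\mu_0$ are $o(1/r)$ as
$r\to\infty$. It is $\tau$-{\sf admissible}, $\tau>1$, if they are even
$O(r^{-\tau})$.
\end{defini}

Passing to $(\sqrt{\eps_0}E,\sqrt{\mu_0}H)$ and $\sqrt{\eps_0\mu_0}\,\omega$, we
normalize $\eps_0=\mu_0=1$ as in \cite{pauly}, and we put $\Lh:=\Lambda-1$.

We have $M=\sum_jM_j\partial_j$ with constant real symmetric matrices $M_j$. Let
$S:=\sum_jM_jx_j/r$, so that $[M,\psi]=\psi'S$ for radial $\psi$. Fix a smooth
$\eta:\R\to[0,1]$ which is $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$, and let
$\eta_\theta:=\eta(r/\theta)$. Then $r|\eta_\theta'|$ is bounded independently of
$\theta$. For $\theta>r_0$, equation \eqref{max} implies
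\begin{equation}\label{cut}
(M+\ie\omega)(\eta_\theta u)
=-\ie\eta_\theta\Lambda f-\ie\omega\Lh\eta_\theta u+\eta_\theta'Su
\qquad\text{in }\R^N.
\end{equation}

Let $Lu:=(\delta E,\dd H)$, with formal adjoint $L^*$. The relations $\dd\dd=0$,
$\delta\delta=0$ and $\dd\delta+\delta\dd=\Delta$ give $LM=0$ and
$\Delta=M^2-L^*L$. Hence, as observed in \cite[Section 5]{pauly},
\begin{equation}\label{factor}
Q(M+\ie\omega)=\Delta+\omega^2,\qquad Q:=M-\ie\omega+\frac{\ie}{\omega}L^*L.
\end{equation}

Finally we recall Helmholtz' equation in polar coordinates. For
$w\in\Cc(\Bc_1)$ regard
$$y:=r^{(N-1)/2}w,\qquad h:=r^{(N-1)/2}(\Delta+\omega^2)w$$
as functions of $r$ with values in $\Lt(\mathbb{S}^{N-1})$. For such functions
$(\cdot,\cdot)$ and $|\cdot|$ refer to $\Lt(\mathbb{S}^{N-1})$, and
$\|y\|^2:=\int|y|^2\,dr=\|w\|^2$. Then
\begin{equation}\label{polar}
h=y''+(\omega^2-\nu r^{-2})y-r^{-2}\cB y,\qquad\nu:=(N-1)(N-3)/4,
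\end{equation}
where $\cB:=-\Delta_{\mathbb{S}^{N-1}}$ is symmetric and non-negative. For $N=1$
the sphere consists of two points and $\cB=0$.

\section{A decomposition lemma}

We split $u$ into a part $w$ governed by Helmholtz' equation and a remainder
which is bounded directly by the data.

\begin{lem}\label{deco}
Let $K\subset\C\setminus\{0\}$ be compact, $\omega\in K$, $\theta\geq4$,
$u\in\Cc(\Bc_{\theta+1})$ and $g:=(M+\ie\omega)u$. There is a
$w\in\Cc(\Bc_\theta)$ such that
$$\|W(u-w)\|+\|W(M+\ie\omega)w\|+\|W(\Delta+\omega^2)w\|\leq c\,\|Wg\|$$
for every smooth $W=W(r)>0$ with $|W'|\leq\ell W$ for $r\geq1$. The constant $c$
depends only on $N$, $K$ and $\ell$.
\end{lem}

\begin{proof}
Let $k\in\mathsf{L}^1$ be the fundamental solution of $\Delta$ multiplied by a
function in $\Cc(B_1)$ which equals $1$ near the origin. Then
$\Delta k=\delta_0-j$, with the Dirac mass $\delta_0$ and some $j\in\Cc(B_1)$.
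Put $J:=j-\omega^2k$ and $w:=J*u\in\Cc(\Bc_\theta)$. Since
$(\Delta+\omega^2)k=\delta_0-J$, we get from \eqref{factor}
$$u-w=k*Qg,\qquad(M+\ie\omega)w=J*g,\qquad(\Delta+\omega^2)w=J*Qg.$$
As $(1-\Delta)k$ and $(1-\Delta)j$ are finite measures, the Fourier transforms of
$k$ and $J$ are bounded by $c(1+|\xi|^2)^{-1}$. The order of $Q$ is two. So each of
the three right hand sides is of the form $Ag$, where the convolution operator $A$
is bounded on $\Lt$, uniformly in $\omega\in K$, and has its kernel supported in
$B_1$. Consequently
$$\|Ag\|^2_{\Lt(x+B_1)}\leq c\,\|g\|^2_{\Lt(x+B_2)}\qquad\text{for all }x.$$
Both sides vanish if $|x|\leq3$. If $|x|>3$, the values of $W$ on $x+B_2$ agree
with $W(|x|)$ up to a factor $\e^{2\ell}$. Multiplying by $W(|x|)^2$ and
integrating over $x$ gives $\|WAg\|\leq c\|Wg\|$.
\end{proof}

\section{Polynomial decay}

The two lemmas of this section serve for both kinds of decay. Throughout, $I$ is
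a compact subset of $\R\setminus\{0\}$.

\begin{defini}
Let $-1/2<a\leq1/2$ and $\ell\geq0$. An $(a,\ell)$-{\sf weight} is a function
$W=r^a\e^{\phi(r)}$, with $\phi$ real and smooth on $[1,\infty)$, such that
$p:=\phi'$ satisfies
\begin{equation}\label{weight}
0\leq p\leq\ell,\qquad r|p'|+r^2|p''|\leq\ell,\qquad
(2a+1)p^2+2rpp'\geq-\ell/r.
\end{equation}
\end{defini}

\begin{lem}\label{free}
There are $c,\theta_0>1$, depending only on $N,I,a,\ell$, such that \eqref{key}
holds for all $\omega\in I$, all $(a,\ell)$-weights $W$ and all $u$ with
$\supp u\subset\Bc_{\theta_0}$, $Wu\in\Lt$ and $Mu\in\Lt_{\rm loc}$.
\end{lem}

\begin{proof}
Let $w\in\Cc(\Bc_\theta)$, $\theta\geq4$. In terms of $v:=\e^\phi y$, equation
\eqref{polar} reads
$$\e^\phi h=v''-2pv'+Vv-r^{-2}\cB v,\qquad V:=\omega^2+p^2-p'-\nu r^{-2}.$$
Put $\gamma:=2a+1\in(0,2]$. We multiply by $-2r^\gamma v'$, take real parts and
integrate by parts:
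\begin{multline*}
\int r^{\gamma-1}\Big((\gamma+4rp)|v'|^2+(\gamma V+rV')|v|^2
+(2-\gamma)r^{-2}(\cB v,v)\Big)\,dr\\
=-2\re\int r^\gamma(\e^\phi h,v')\,dr
\leq\gamma\int r^{\gamma-1}|v'|^2\,dr+\frac1\gamma\|rWh\|^2.
\end{multline*}
The terms $\gamma|v'|^2$ cancel, and the terms with $4rp$ and with $\cB$ are
non-negative. By \eqref{weight},
$$\gamma V+rV'\geq\gamma\omega^2-(3\ell+2|\nu|)/r\geq\gamma\omega^2/2
\qquad\text{for }r\geq\theta,$$
if $\theta=\theta(N,I,a,\ell)$ is large. Since $r^{\gamma-1}|v|^2=|Wy|^2$, we have
shown
\begin{equation}\label{scalar}
\|Ww\|\leq c\,\|rW(\Delta+\omega^2)w\|.
\end{equation}

Let $\theta_0:=\theta+1$. For $u\in\Cc(\Bc_{\theta_0})$, Lemma \ref{deco} with the
weight $rW$ and \eqref{scalar} yield
$$\|Wu\|\leq\|rW(u-w)\|+c\,\|rW(\Delta+\omega^2)w\|
\leq c\,\|rW(M+\ie\omega)u\|.$$
Mollification extends this to all $u$ as in the lemma which have compact support.
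In general we apply it to $(1-\eta_n)u$ and let $n\to\infty$. The commutator
contributes $\|rW\eta_n'Su\|\leq c\|Wu\|_{\Lt(\Bc_n)}$, which tends to zero.
\end{proof}

\begin{lem}\label{pert}
Let $\Lambda$ be admissible. There are $c>0$ and $\theta>r_0+1$, depending only on
$N,r_0,\Lambda,I,a,\ell$, such that
$$\|Wu\|_{\Lt(\Bc_\theta)}\leq c\big(\|rWf\|_{\Lt(\Bc_\theta)}
+\|Wu\|_{\Lt(\Bc_\theta\cap B_{2\theta})}\big)$$
whenever $\omega\in I$, $W$ is an $(a,\ell)$-weight, $u,f\in\Lt_{\rm loc}$ satisfy
\eqref{max} and the left hand side is finite.
\end{lem}

\begin{proof}
For $\theta>\max\{\theta_0,r_0+1\}$, Lemma \ref{free} and \eqref{cut} give
$$\|W\eta_\theta u\|\leq c\Big(\|rW\eta_\theta f\|
+\sup_{\Bc_\theta}|r\Lh|\;\|W\eta_\theta u\|+\|rW\eta_\theta'u\|\Big)$$
with $c$ independent of $\theta$. Fix $\theta$ so large that
$c\sup_{\Bc_\theta}|r\Lh|\leq1/2$, and move the middle term to the left.
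\end{proof}

\begin{theo}\label{poly}
Let $\Lambda$ be admissible, $\omega\in I$ and $s>1/2$. If $u\in\X_{>-1/2}$ solves
\eqref{max} with $f\in\Lt_s$, then $u\in\X_{s-1}$ and
$$\|u\|_{\X_{s-1}}\leq c\big(\|f\|_s+\|u\|_{\Lt(\Omega_\theta)}\big),$$
where $c,\theta>0$ do not depend on $u$, $f$ or $\omega$.
\end{theo}

\begin{proof}
Choose $a$ with $-1/2<a\leq\min\{1/2,s-1\}$ and $u\in\Lt_a$. For $m:=s-1-a\geq0$
and $\sigma>0$ let
$$W_\sigma:=r^a\Big(\frac{r}{1+\sigma r}\Big)^m,\qquad\text{so that}\qquad
p=\frac mr-\frac{m}{r+1/\sigma}.$$
Here $p\geq0$ and $|p^{(n)}|\leq n!\,m\,r^{-n-1}$, so every $W_\sigma$ is an
$(a,3m+2m^2)$-weight. Lemma \ref{pert} applies because
$W_\sigma\leq\sigma^{-m}r^a$. As $\sigma\downarrow0$, $W_\sigma$ increases to
$r^{s-1}$. Monotone convergence gives the asserted bound for $\|u\|_{s-1}$, after
renaming $2\theta$ as $\theta$, and \eqref{max} gives it for $\|Mu\|_{s-1}$. The
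constants depend on $u$ only through $a$. Knowing now that $u\in\Lt_{s-1}$, we may
take $a=\min\{1/2,s-1\}$.
\end{proof}

\begin{rem}
This contains \cite[Theorem 4.2]{pauly}, where a discrete set of exponents $s$ is
excluded. The closed interval of frequencies in that statement has to be read as a
compact one. Indeed, let $\Lambda=1$ and $u=\psi\,\e^{\ie\omega x_1}u_0\neq0$ with
$\psi\in\Cc(\Omega)$ and $M_1u_0=-u_0$. Then $u$ and $f$ stay bounded as
$|\omega|\to\infty$, while $Mu$ does not.
\end{rem}

\section{Exponential decay}

To pass from the decay of $u$ to that of its derivatives we use a standard
regularity result. Its proof is included for completeness.

\begin{lem}\label{reg}
Let $n\in\{1,2\}$, and let $\Lambda\in\mathsf{C}^2(\R^N)$ be uniformly positive
definite and bounded together with its first and second derivatives. If $v$, $Mv$
and $L\Lambda v$ belong to $\Hs^{n-1}(\R^N)$, then $v\in\Hs^n(\R^N)$.
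\end{lem}

\begin{proof}
With $\cG:=(1-\Delta)^{-1}$, every $z\in\Lt$ satisfies
$z=\cG z-M\cG Mz+L^*L\cG z$. Thus
$\skp{\Lambda z}{z}=\skp{\Lambda z}{\cG z-M\cG Mz}+\skp{L\Lambda z}{L\cG z}$, the
last pairing being that of $\Hs^{-1}$ and $\Hs^1$. By positivity,
$$\|z\|\leq c\big(\|z\|_{\Hs^{-1}}+\|Mz\|_{\Hs^{-1}}
+\|L\Lambda z\|_{\Hs^{-1}}\big).$$
Insert the difference quotient $z=D_\xi v:=(v(\cdot+\xi)-v)/|\xi|$. Since
$\Lambda D_\xi v=D_\xi(\Lambda v)-(D_\xi\Lambda)v(\cdot+\xi)$, we obtain
$\|D_\xi v\|\leq c(\|v\|+\|Mv\|+\|L\Lambda v\|)$ for all $\xi\neq0$. This settles
$n=1$. For $n=2$ apply the first case to $\partial_jv$, noting that
$L\Lambda\partial_jv=\partial_jL\Lambda v-L((\partial_j\Lambda)v)\in\Lt$.
\end{proof}

The next theorem contains \cite[Theorem 5.1]{pauly}.

\begin{theo}\label{expo}
Let $\Lambda$ be admissible, $\omega\in\R\setminus\{0\}$, and let
$u\in\X_{>-1/2}$ solve \eqref{max}.
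\begin{itemize}
\item[\bf(i)] If $\e^{tr}f\in\Lt(\Bc_{r_0})$ for all $t\in\R$, then
$\e^{tr}u\in\X_0$ for all $t\in\R$.
\item[\bf(ii)] If moreover $\Lambda\in\mathsf{C}^2(\Bc_{r_0})$ with bounded
derivatives and $\e^{tr}f\in\Hs^2(\Bc_{r_0})$ for all $t\in\R$, then
$\e^{tr}u\in\Hs^2(\Bc_\theta)$ for all $t\in\R$ and all $\theta>r_0$.
\end{itemize}
\end{theo}

\begin{proof}
{\bf(i)} By Theorem \ref{poly}, $u\in\Lt_s$ for every $s$. For $t,\sigma>0$ let
$$W_\sigma:=r^{1/2}(1+\sigma r)^{t/\sigma},\qquad\text{so that}\qquad
p=\frac{t}{1+\sigma r}.$$
We have $0\leq p\leq t$, $r|p'|\leq t$, $r^2|p''|\leq2t$ and
$2p^2+2rpp'=2p(rp)'\geq0$. So every $W_\sigma$ is a $(1/2,3t)$-weight. It grows
polynomially, hence Lemma \ref{pert} applies. As $\sigma\downarrow0$, $W_\sigma$
increases to $r^{1/2}\e^{tr}$, and monotone convergence yields $\e^{tr}u\in\Lt$.
By \eqref{max}, also $M(\e^{tr}u)=\e^{tr}(Mu+tSu)\in\Lt$.

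{\bf(ii)} Let $n\in\{1,2\}$ and suppose that $\e^{tr}u\in\Hs^{n-1}(\Bc_\theta)$
for all $t$ and all $\theta>r_0$. For $n=1$ this holds by (i). Given $t$ and
$\theta$, take a smooth $\psi$ supported in $\Bc_{r_0}$ and equal to $\e^{tr}$ on
$\Bc_\theta$. From \eqref{max} and $LM=0$ we get
$$M(\psi u)=-\ie\psi\Lambda(\omega u+f)+[M,\psi]u,\qquad
L\Lambda(\psi u)=-\omega^{-1}\psi L\Lambda f+[L,\psi]\Lambda u.$$
The commutators are of order zero, so both expressions lie in $\Hs^{n-1}(\R^N)$.
We may replace $\Lambda$ here by $1+\chi\Lh$, where $\chi:\R^N\to[0,1]$ is smooth,
supported in $\Bc_{r_0}$ and equal to $1$ near $\supp\psi$. Lemma \ref{reg} now
gives $\psi u\in\Hs^n(\R^N)$. We use this for $n=1$ and then for $n=2$.
\end{proof}

\section{Solution theory for the radiation problem}\label{secsol}

The decay theorems are now proved, and we turn to their application. The
definition of $\Do^q_s$ implies
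\begin{equation}\label{parts}
\skp{Mu}{v}=-\skp{u}{Mv}\qquad\text{for }u\in\Xo_s,\ v\in\Xo_{-s}.
\end{equation}
It also implies that $-\delta$ on $\De^{q+1}_0$ is the adjoint of the closed
operator $\dd$ on $\Do^q_0$. Hence $\cM:=M_\Lambda$ with domain $\Xo_0$ is
self-adjoint for the scalar product $\skp{\Lambda\,\cdot}{\cdot}$. We write
$u\perp_\Lambda v$ if $\skp{\Lambda u}{v}=0$. Approximation by $(1-\eta_n)u$ shows
that the boundary condition does not depend on the weight, i.e.
$\Xo_t\cap\X_s\subset\Xo_s$.

\begin{defini}
Let $\omega\in\R\setminus\{0\}$. A solution $u$ of \eqref{max} is {\sf radiating}
if $u\in\Xo_{<-1/2}$ and $(S+1)u\in\Lt_{>-1/2}$. The radiating solutions for $f=0$
form the space $N_\omega$, and $P$ is the set of all $\omega$ with
$N_\omega\neq\{0\}$.
\end{defini}

\subsection{An a priori estimate}

Let $\tn{u}_s:=\|u\|_{-s}+\|(S+1)u\|_{s-1}$. We repeat the proof of Lemmas
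\ref{free} and \ref{pert} with another scalar estimate. That estimate is well
known, see Ikebe and Sait\=o \cite{is}, and its proof is short.

\begin{lem}\label{apriori}
Let $\Lambda$ be $\tau$-admissible, $1/2<s<\min\{1,\tau/2\}$, and let $K$ be a
compact subset of $\{\im\omega\geq0\}\setminus\{0\}$. There are $c,\theta>0$ such
that
$$\tn{u}_s\leq c\big(\|f\|_s+\|u\|_{\Lt(\Omega_\theta)}\big)$$
whenever $\omega\in K$, $u\in\X_0$ and $f\in\Lt_s$ satisfy \eqref{max}.
\end{lem}

\begin{proof}
Let $w\in\Cc(\Bc_\theta)$, $\theta\geq4$, and $\beta:=\im\omega\geq0$. In the
notation of \eqref{polar} put
$$z:=y'-\ie\omega y,\qquad b:=r^{-2}(\cB y,y)\geq0,\qquad
\tilde h:=h+\nu r^{-2}y=z'+\ie\omega z-r^{-2}\cB y.$$
Multiplying by $-2r^{2s-1}z$ and integrating by parts, we find
$$\int r^{2s-2}\big((2s-1+2\beta r)|z|^2+(3-2s+2\beta r)b\big)\,dr
=-2\re\int r^{2s-1}(\tilde h,z)\,dr.$$
Hence $\int r^{2s-2}(|z|^2+b)\,dr\leq c\|r^s\tilde h\|^2$. The flux
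$\Gamma:=\im(y',\omega y)$ vanishes at $r=1$, and
$$\Gamma'=\im(\tilde h,\omega y)-\beta\big(|y'|^2+|\omega y|^2+b\big)
\leq|\omega|\,|\tilde h|\,|y|.$$
Therefore, for every $r\geq1$,
$$|y'|^2+|\omega y|^2=|z|^2+2\Gamma\leq|z|^2+c\,\|r^s\tilde h\|\,\|r^{-s}y\|.$$
We integrate this against $r^{-2s}$, which on $(1,\infty)$ is integrable and at
most $r^{2s-2}$, and obtain $\|r^{-s}y\|\leq c\|r^s\tilde h\|$ with $c$ independent
of $\theta$. Since
$\|r^s\tilde h\|\leq\|r^sh\|+|\nu|\theta^{2s-2}\|r^{-s}y\|$, we may replace
$\tilde h$ by $h$ in both bounds once $\theta$ is large. The integral of
$|(\nabla-\ie\omega x/r)w|^2$ over the sphere of radius $r$ equals
$|z-\frac{N-1}{2r}y|^2+b$, and $r^{s-2}\leq r^{-s}$. Thus
$$\|w\|_{-s}+\|(\nabla-\ie\omega x/r)w\|_{s-1}\leq c\,\|(\Delta+\omega^2)w\|_s.$$

Together with Lemma \ref{deco} for $W=\rho^s$ and the identity
$$\ie\omega(S+1)w=(M+\ie\omega)w-\sum_jM_j(\partial_j-\ie\omega x_j/r)w$$
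this gives $\tn{v}_s\leq c\|(M+\ie\omega)v\|_s$ for $v\in\Cc(\Bc_{\theta_1})$,
with some fixed $\theta_1$. Mollifying and cutting off as in Lemma \ref{free}, we
extend the bound to all $v\in\Lt$ supported in $\Bc_{\theta_1}$ with
$(M+\ie\omega)v\in\Lt_s$, because $\|\eta_n'Sv\|_s\leq cn^{s-1}\|v\|\to0$. Finally
we take $v=\eta_\theta u$ and use \eqref{cut}. The term
$\|\Lh\eta_\theta u\|_s\leq c\,\theta^{2s-\tau}\|\eta_\theta u\|_{-s}$ is absorbed
for large $\theta$.
\end{proof}

\subsection{Fredholm theory}

As in \cite{pauly}, $\Omega$ has the Maxwell local compactness property {\sf MLCP}
if $\Do^q_s\cap\De^q_s$ embeds compactly into $\Lt_t$ for all $t<s$ and all $q$.
We use it through an argument of div-curl type.

\begin{lem}\label{compact}
Let $\Omega$ have the {\sf MLCP}, let $\Lambda$ be admissible, $t\in\R$ and
$\omega_n\to\omega\neq0$ in $\C$. If $u_n\rightharpoonup0$ in $\Xo_t$ and
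$f_n:=(M_\Lambda-\omega_n)u_n\to0$ in $\Lt_t$, then $u_n\to0$ in
$\Lt(\Omega_\theta)$ for every $\theta>0$.
\end{lem}

\begin{proof}
Split $(1-\eta_{3\theta})u_n=u_n^0+u_n^1$ orthogonally in $\Lt$, where $u_n^0$
lies in the kernel and $u_n^1$ in the closure of the range of the skew-adjoint
operator $M$ on $\Xo_0$. Both parts tend weakly to zero in $\Xo_0$. Every $(E,H)$
in the closure of the range satisfies $\delta E=0$, $H\in\Do^{q+1}_0$ and
$\dd H=0$, the last two because $H$ is an $\Lt$-limit of derivatives of test
forms. By the {\sf MLCP}, $u_n^1\to0$ in $\Lt_{-1}$. On the support of
$\psi:=1-\eta_\theta$ we have $u_n=u_n^0+u_n^1$ and
$\omega_n\Lambda u_n=\ie Mu_n^1-\Lambda f_n$. So by \eqref{parts}
$$\skp{\Lambda u_n}{\psi u_n}=\skp{\Lambda u_n}{\psi u_n^1}
-\omega_n^{-1}\big(\ie\skp{u_n^1}{\psi'Su_n^0}
+\skp{\Lambda f_n}{\psi u_n^0}\big)\longrightarrow0,$$
and the positivity of $\Lambda$ gives the claim.
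\end{proof}

The following is \cite[Theorem 6.9]{pauly}. With the above tools in hand, its
proof follows the usual outline \cite{eidusla,pww,pauly}.

\begin{theo}\label{fredholm}
Let $\Lambda$ be $\tau$-admissible, $\tau>1$, and $\omega\in\R\setminus\{0\}$.
\begin{itemize}
\item[\bf(i)] $N_\omega$ is the kernel of $\cM-\omega$. Every $(E,H)\in N_\omega$
lies in $\Xo_t$ and satisfies $\delta\eps E=0$, $\dd\mu H=0$ and
$\mu H\in\Do^{q+1}_t$, for all $t\in\R$.
\end{itemize}
If $\Omega$ has the {\sf MLCP}, the following hold as well.
\begin{itemize}
\item[\bf(ii)] $\dim N_\omega<\infty$.
\item[\bf(iii)] $P$ does not accumulate in $\R\setminus\{0\}$.
\item[\bf(iv)] For $f\in\Lt_{>1/2}$ a radiating solution exists if and only if
$f\perp_\Lambda N_\omega$. In that case exactly one radiating solution $u$
satisfies $u\perp_\Lambda N_\omega$, and $\|u\|_{\X_t}\leq c\|f\|_s$ for all
$s,-t>1/2$, with $c$ independent of $f$.
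\end{itemize}
\end{theo}

\begin{proof}
{\bf(i)} Let $u\in\Xo_t$ for some $t$, with $Mu=-\ie\omega\Lambda u$ and
$(S+1)u\in\Lt_a$, $a>-1/2$. For $0\leq\varphi\in\Cc((r_0,\infty))$ put
$\psi(r):=\int_r^\infty\varphi$. By \eqref{parts},
$$\skp{\varphi Su}{u}=2\re\skp{Mu}{\psi u}
=2\re\big(-\ie\omega\skp{\Lambda u}{\psi u}\big)=0.$$
Hence $\int\varphi|u|^2\leq\int\varphi|(S+1)u|^2$. Letting $\varphi$ increase to
$\rho^{2a}$ we see that $u\in\Lt_a$. By Theorem \ref{poly}, $u\in\Xo_t$ for all
$t$. So $N_\omega$ is contained in the kernel of $\cM-\omega$, and the reverse
inclusion is clear. The remaining claims follow from $-\ie\omega\eps E=\delta H$
and $-\ie\omega\mu H=\dd E$, on approximating $E$ by test forms.

{\bf(ii), (iii)} If one of these fails, there is a sequence
$u_n\in N_{\omega_n}$, orthonormal for $\skp{\Lambda\,\cdot}{\cdot}$, whose
frequencies converge in $\R\setminus\{0\}$. It tends weakly to zero in $\Xo_0$.
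Theorem \ref{poly} with $s=1$ and Lemma \ref{compact} give the contradiction
$1\leq c\|u_n\|_{\Lt(\Omega_\theta)}\to0$.

{\bf(iv)} If $u$ is a radiating solution and $v\in N_\omega$, then (i) and
\eqref{parts} show that $\skp{\Lambda f}{v}=\skp{u}{(\ie M-\omega\Lambda)v}=0$.
Uniqueness holds because two radiating solutions differ by an element of
$N_\omega$.

For existence let $1/2<s<\min\{1,\tau/2\}$, $f\in\Lt_s$ and
$f\perp_\Lambda N_\omega$. For $\beta>0$ put
$u_\beta:=(\cM-\omega-\ie\beta)^{-1}f$. As $N_\omega$ is the kernel of
$\cM-\omega$, also $u_\beta\perp_\Lambda N_\omega$. We claim that there are
$c,\beta_0>0$, independent of $f$, such that
\begin{equation}\label{lap}
\tn{u_\beta}_s\leq c\,\|f\|_s\qquad\text{for }0<\beta<\beta_0.
\end{equation}
Otherwise there are $\beta_n\downarrow0$ and $v_n\in\Xo_0$ with
$$v_n\perp_\Lambda N_\omega,\qquad\tn{v_n}_s=1,\qquad
\|(\cM-\omega-\ie\beta_n)v_n\|_s\to0.$$
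A subsequence converges weakly in $\Xo_{-s}$. Its limit $v$ solves the homogeneous
equation and satisfies $(S+1)v\in\Lt_{s-1}$, so $v\in N_\omega$ by the proof of
(i). Since $N_\omega\subset\Lt_s$, we also have $v\perp_\Lambda N_\omega$. Thus
$v=0$, and Lemmas \ref{compact} and \ref{apriori} force $\tn{v_n}_s\to0$ along the
subsequence. This contradiction proves \eqref{lap}.

By \eqref{lap} and the equation, $u_\beta$ converges weakly in $\Xo_{-s}$ along
some sequence $\beta\downarrow0$. The limit $u$ solves \eqref{max} and satisfies
$u\perp_\Lambda N_\omega$ and $(S+1)u\in\Lt_{s-1}$. As \eqref{lap} holds for every
$s'\in(1/2,s]$ in place of $s$, we have $\|u\|_{\X_{-s'}}\leq c_{s'}\|f\|_{s'}$
for all these $s'$. Hence $u$ is radiating, and the estimate in (iv) follows by
taking $s'$ close to $1/2$.
\end{proof}

The proof of (i) used only that $\Lambda$ is admissible. Combining it with Theorem
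\ref{expo} and the product rule, we obtain an extension of
\cite[Corollary 6.10]{pauly}.

\begin{cor}
Let $\Omega$ be any exterior domain, $\Lambda$ admissible and $u\in N_\omega$.
Then
$$\e^{tr}u\in\big(\Do^q_0\cap\eps^{-1}\De^q_0\big)\times
\big(\De^{q+1}_0\cap\mu^{-1}\Do^{q+1}_0\big)\qquad\text{for all }t\in\R.$$
If $\Lambda\in\mathsf{C}^2(\Bc_{r_0})$ with bounded derivatives, then also
$\e^{tr}u\in\Hs^2(\Bc_{r_0+1})$.
\end{cor}

\appendix
\section{Appendix: the critical rate}

The following example, of von Neumann-Wigner type, shows that both decay theorems
fail for $\Lh=O(1/r)$. Let $\Omega=\R$, $q=0$, $\omega=1$ and
$$\kappa(x):=\frac{8x}{16+x^2},\qquad
\alpha(x):=\exp\Big(-\int_0^x\kappa(\xi)\sin^2\xi\,\cos^2\xi\,d\xi\Big).$$
The coefficients $\eps:=1+\kappa\sin x\cos^3x$ and $\mu:=1-\kappa\sin^3x\cos x$
are smooth with bounded derivatives, at least $1/2$, and equal to $1+O(1/r)$. The
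functions $E:=\alpha\sin x$ and $H:=\ie\alpha\cos x$ solve
$$H'+\ie\eps E=0,\qquad E'+\ie\mu H=0.$$
Since $8\sin^2\xi\cos^2\xi=1-\cos4\xi$, the modulus $|u|=\alpha$ lies between two
positive multiples of $1/\rho$. So $u\in\X_0$, but $u\notin\Lt_{1/2}$.

\end{document}
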